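\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assump}{Assumption}
\newtheorem*{rmk}{Remark}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\br}{\mathbf r}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{A Short Proof of Parameter Identifiability\\
for a Multitype Pure-Birth Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a multitype model of diversification, the rate at which a lineage
speciates is set by a trait that changes over time and may never be observed.
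For the pure-birth case, Dragomir, Allman, and Rhodes proved that generic
speciation and switching rates are determined, up to label swapping, by the
limiting distribution of three edge lengths around a node. Their proof rests
on Athreya's limit theorem for branching processes and on an identifiability
theorem for mixtures derived from Kruskal's theorem. This note proves the same
result with neither. Three matrices of derivatives of the limiting
distribution at the origin yield the parameters by elementary linear algebra,
and the limit itself is obtained from a variance bound and Perron's theorem.
\end{abstract}

\noindent\emph{MSC:} Primary 60J80, 92D15; secondary 60J85.\\
\emph{Keywords:} Diversification model, multitype Yule process,
identifiability.

\section{Introduction}

A dated evolutionary tree records when the lineages in a group of species
split, and biologists use stochastic models of tree growth to convert this
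record into estimates of speciation rates. In the oldest such model, due to
Yule \cite{Yule}, all lineages split at one constant rate. Later models let
the rates vary, either with time \cite{Kendall} or with a trait, called the
\emph{type}, that each lineage carries and occasionally changes
\cite{Maddison,FitzJohn}.

Such estimates are meaningful only if the parameters are identifiable, that
is, determined by the distribution of what is observed. For general
time-dependent rates of speciation and extinction, trees of extant species do
not have this property \cite{Louca}. For multitype models without extinction,
Popovic and Rivas \cite{Popovic} obtained positive results when types are
known at the leaves and their parents.

Dragomir, Allman, and Rhodes \cite{DAR} removed the need to observe any types.
They considered a random lineage halfway down a deep tree from the
\emph{multitype pure-birth tree} (MPBT) model, and recorded its remaining
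length and the lengths of its two children. Their main result
\cite[Theorem 5.6]{DAR} is that under four explicit generic assumptions the
limiting distribution $G_\infty$ of this triple determines all rates, up to
renaming the types. To prove it they compute $G_\infty$ using Athreya's almost
sure limit theorem \cite{Athreya}, and write it as a mixture of product
distributions. They then verify linear independence conditions on the factors,
separate the components with a theorem of Allman, Matias, and Rhodes
\cite{AMR} that depends on Kruskal's theorem \cite{Kruskal}, and finally
extract the rates from the components. We know of no other proof.

\medskip

In this note we prove their theorem, under the same assumptions, without
separating the mixture. Derivatives of $G_\infty$ at the origin give two
matrices of the model, both written in the same unknown basis. One of them
contains all the rates. The other is diagonal with distinct entries when
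written in the basis of types, and so it reveals that basis. The only outside
results needed are Perron's theorem on positive matrices and basic facts about
Markov chains and the Yule process.

Several of the ideas have earlier sources. The distribution $G_\infty$, the
matrix $M$ and its shift $UM$, and the identity \eqref{eq:key} below all
appear in \cite{DAR}, where that identity and differentiation at the origin
are used to check a hypothesis of the mixture theorem. Exposing hidden classes
by dividing one observable matrix by another is a classical device
\cite{Anderson,LRA}, often associated with Jennrich. It was used in
phylogenetics by Chang \cite{Chang}, and as a constructive alternative to
\cite{AMR} by Bonhomme, Jochmans, and Robin \cite{BJR}. The use of a law of
large numbers for type frequencies follows Kurtz, Lyons, Pemantle, and Peres
\cite{KLPP}. What is added here is a choice of matrices for which the division
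gives the rates directly.

\medskip

Section \ref{sec:model} recalls the model. Sections \ref{sec:edge} and
\ref{sec:count} each contain one lemma, on edge lengths and on type
frequencies respectively. The theorem is proved in Section \ref{sec:main}, and
Section \ref{sec:discuss} comments on the argument.

\section{Model definition}\label{sec:model}

There are $m$ types, $1,\dots,m$. The parameters are a root distribution
$\boldsymbol\pi$ on the types, a column vector $\bl=(\lambda_i)$ of
\emph{speciation rates}, and a Markov rate matrix $S=(s_{ij})$ of
\emph{switching rates}. Thus $s_{ij}\ge0$ for $i\ne j$ and $S\one=\mathbf 0$,
where $\one$ is the column vector of ones.

At time $0$ there is one lineage, whose type is drawn from $\boldsymbol\pi$.
Independently of all others, a lineage of type $i$ changes to type $j\neq i$
at rate $s_{ij}$, and splits into two lineages of type $i$ at rate
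$\lambda_i$. An \emph{edge} runs from the root, or from a split, to the next
split. We let the process run forever. The \emph{observed tree of depth $T$}
is the part grown by time $T$, with all types erased.

For a permutation matrix $X$, replacing $(\bl,S)$ by $(X\bl,XSX^{-1})$ only
renames the types, and is called \emph{label swapping}. As in \cite{DAR}, the
goal is to determine $(\bl,S)$ up to label swapping, with $\boldsymbol\pi$
arbitrary. We write
\[
D=\diag(\bl),\qquad U=S-D,\qquad A=S+D .
\]

\section{The edge process}\label{sec:edge}

Given a lineage at some moment, let $\ell_0$ be the time remaining until it
splits, and let $\ell_1,\ell_2$ be the lengths of the two edges that begin at
this split, taken in random order. We call $(\ell_0,\ell_1,\ell_2)$ the
\emph{triple} of the lineage.

\begin{assump}\label{a:1}
Every $\lambda_i$ is positive.
\end{assump}

\begin{lemma}\label{lem:edge}
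Under Assumption \ref{a:1}, the triple of a lineage is almost surely finite.
If the row vector $\br$ is the distribution of the lineage's current type,
then
\[
\PP(\ell_0\le\tau_0,\ \ell_1>\tau_1,\ \ell_2>\tau_2)
=\int_0^{\tau_0}\sum_{j}(\br e^{U\tau})_j\,\lambda_j\,
(e^{U\tau_1}\one)_j\,(e^{U\tau_2}\one)_j\,d\tau .
\]
\end{lemma}

\begin{proof}
An edge ends at rate at least $\min_i\lambda_i>0$, so its length is finite.
Along the edge the type is a Markov chain with rate matrix $S$, killed at rate
$\lambda_j$ in state $j$, and so has transition matrix $e^{U\tau}$. Hence the
lineage splits at time $\tau$, in type $j$, with density
$(\br e^{U\tau})_j\lambda_j$. Given this, the two new edges are independent,
and each is longer than $x$ with probability $(e^{Ux}\one)_j$.
\end{proof}

\section{Type counting process}\label{sec:count}

Let the row vector $N_t$ count the lineages of each type at time $t$. With
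$|x|=\sum_i|x_i|$ and $p(x)=x/|x|$, the vector of type frequencies is
$R_t=p(N_t)$.

When there are $n$ lineages, the total rate of splitting lies between
$n\min_i\lambda_i$ and $n\max_i\lambda_i$. So $|N_t|$ lies stochastically
between the sizes of two Yule processes, which are geometrically distributed.
In particular $|N_t|$ has a finite second moment, and under Assumption
\ref{a:1} it tends to infinity in probability. Switching contributes $N_tS$ to
the drift of $N_t$ and splitting contributes $N_tD$, so
$\EE[N_{t+\tau}\mid N_t]=N_te^{A\tau}$.

\begin{assump}\label{a:2}
Every $s_{ij}$ with $i\ne j$ is positive.
\end{assump}

Perron's theorem \cite[Section 8.2]{HJ} states that a square matrix with
positive entries has an algebraically simple real eigenvalue that exceeds the
modulus of all others, and whose left and right eigenvectors can be taken
positive. Apply it to $A+cI$ with $c$ large. It shows that $A$ has a simple
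real eigenvalue $\omega$ exceeding the real parts of all others, with a
positive left eigenvector $\bu$ (a row) and a positive right eigenvector $\bv$
(a column). Scaling these so that $\bu\one=\bu\bv=1$, we have
\begin{equation}\label{eq:perron}
\bu A=\omega\bu,\qquad
e^{-\omega\tau}e^{A\tau}\to\bv\bu\quad\text{as }\tau\to\infty .
\end{equation}

\begin{lemma}\label{lem:count}
Under Assumptions \ref{a:1} and \ref{a:2}, $\EE|R_t-\bu|\to0$ as
$t\to\infty$.
\end{lemma}

\begin{proof}
Let $\delta_\tau$ be the supremum of $|p(\br e^{A\tau})-\bu|$ over all
probability vectors $\br$. Since $\br\bv\ge\min_iv_i>0$, it follows from
\eqref{eq:perron} that $\delta_\tau\to0$ as $\tau\to\infty$.

Given $N_t$, the vector $N_{t+\tau}$ is a sum of $|N_t|$ independent vectors,
one for each lineage, whose entries have variances bounded in terms of $\tau$.
Its expected distance from its mean $N_te^{A\tau}$ is therefore at most
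$c_\tau|N_t|^{1/2}$, with $c_\tau$ independent of $t$. Using
$|p(x)-p(y)|\le2|x-y|/|x|$ and $|N_{t+\tau}|\ge|N_t|$, we obtain
\[
\EE|R_{t+\tau}-\bu|
\le\EE\bigl|p(N_{t+\tau})-p(N_te^{A\tau})\bigr|+\delta_\tau
\le2c_\tau\,\EE\bigl[|N_t|^{-1/2}\bigr]+\delta_\tau .
\]
Let $t\to\infty$, and then $\tau\to\infty$.
\end{proof}

\section{Identifiability of the MPBT model}\label{sec:main}

We first recall the distribution introduced in \cite{DAR}, and find its limit.

\begin{definition}
Choose a lineage uniformly from those present at time $T/2$. Let $G_{T,T/2}$
be the joint distribution function of its triple, conditioned on the event
$\ell_0+\max(\ell_1,\ell_2)<T/2$ that the triple is \emph{visible} in the
observed tree of depth $T$.
\end{definition}

\begin{lemma}\label{lem:limit}
Under Assumptions \ref{a:1} and \ref{a:2}, as $T\to\infty$ the function
$G_{T,T/2}$ converges to the distribution function $G_\infty$ of the triple of
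a lineage whose type has distribution $\bu$.
\end{lemma}

\begin{proof}
The type of the chosen lineage has distribution $\EE R_{T/2}$, which tends to
$\bu$ by Lemma \ref{lem:count}, and the unconditioned law of its triple
depends linearly on this vector. Let $\epsilon_T$ be the maximum, over the $m$
types, of the probability that $\ell_0+\max(\ell_1,\ell_2)\ge T/2$.
Conditioning on visibility changes any probability by at most $\epsilon_T$,
and $\epsilon_T\to0$ because triples are finite.
\end{proof}

The two remaining assumptions of \cite{DAR} are the following.

\begin{assump}\label{a:3}
The matrix $M=\begin{pmatrix}\one&U\one&\cdots&U^{m-1}\one\end{pmatrix}$ is
invertible.
\end{assump}

\begin{assump}\label{a:4}
The rates $\lambda_1,\dots,\lambda_m$ are distinct.
\end{assump}

At $S=0$ the polynomial $\det M$ is a Vandermonde determinant in the
$-\lambda_i$, so it is not identically zero. Thus the four assumptions
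together exclude only a set of parameters of measure zero.

\begin{theorem}[Dragomir, Allman, and Rhodes]\label{thm:main}
Under Assumptions \ref{a:1}--\ref{a:4}, the distribution $G_\infty$ determines
$(\bl,S)$ up to label swapping.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:edge} and \ref{lem:limit}, $G_\infty$ determines the
function
\[
H(\tau_0,\tau_1,\tau_2)
=\partial_0\,\PP(\ell_0\le\tau_0,\ \ell_1>\tau_1,\ \ell_2>\tau_2)
=(e^{U\tau_1}\one)^{\top}\diag(\bu e^{U\tau_0})\,D\,(e^{U\tau_2}\one),
\]
where $\partial_i=\partial/\partial\tau_i$. It therefore determines the three
$m\times m$ matrices of one-sided derivatives at the origin
\[
K=\bigl(\partial_1^k\partial_2^lH(\mathbf 0)\bigr),\qquad
K_0=\bigl(\partial_1^k\partial_2^l\,\partial_0H(\mathbf 0)\bigr),\qquad
K_2=\bigl(\partial_1^k\partial_2^l\,\partial_2H(\mathbf 0)\bigr),
\]
indexed by $0\le k,l<m$. Since $U=A-2D$,
\begin{equation}\label{eq:key}
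\bu U=\bu(\omega I-2D).
\end{equation}
So in terms of the invertible diagonal matrix $W=\diag(\bu)D$,
\[
K=M^\top WM,\qquad K_0=M^\top W(\omega I-2D)M,\qquad K_2=M^\top WUM .
\]
By Assumption \ref{a:3}, $K$ is invertible, and
\begin{equation}\label{eq:ratios}
K^{-1}K_0=M^{-1}(\omega I-2D)M,\qquad K^{-1}K_2=M^{-1}UM .
\end{equation}

Now let $(\bl^*,S^*)$ be $m$-type parameters that satisfy Assumptions
\ref{a:1} and \ref{a:2} and give the same $G_\infty$, and mark their
quantities with a star. They give the same $K,K_0,K_2$, so $M^*$ is invertible
and \eqref{eq:ratios} holds for them too. Put $X=M^*M^{-1}$. From
\eqref{eq:ratios}, and because $M$ and $M^*$ both have first column $\one$,
\[
X(\omega I-2D)=(\omega^*I-2D^*)X,\qquad XU=U^*X,\qquad X\one=\one .
\]
By the first equation, $X_{ij}\neq0$ implies
$\omega-2\lambda_j=\omega^*-2\lambda_i^*$. By Assumption \ref{a:4}, each row
of $X$ thus has at most one nonzero entry. As $X\one=\one$ and $X$ is
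invertible, $X$ is a permutation matrix. Finally,
\[
\bl^*=-U^*\one=-U^*X\one=-XU\one=X\bl,
\]
so $D^*=XDX^{-1}$ and $S^*=U^*+D^*=XSX^{-1}$.
\end{proof}

\begin{rmk}
The proof does not require Assumptions \ref{a:3} and \ref{a:4} of the
competing parameters. It also gives formulas for the rates. By
\eqref{eq:ratios}, the rows of $M$ are the left eigenvectors of $K^{-1}K_0$,
scaled to have first entry $1$, and ordering them amounts to labeling the
types. Then $U=MK^{-1}K_2M^{-1}$, $\bl=-U\one$, and $S=U+\diag(\bl)$.
\end{rmk}

\begin{rmk}
As noted in \cite{DAR}, one growing tree is enough to obtain $G_\infty$. This
too follows from Lemma \ref{lem:count}. Given the process up to time $T/2$,
the lineages then present have independent triples. Consider the fraction of
these triples that lie in $[0,\tau_0]\times[0,\tau_1]\times[0,\tau_2]$. Its
conditional variance is at most $1/|N_{T/2}|$, and its conditional mean is a
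fixed linear function of $R_{T/2}$ whose value at $\bu$ is
$G_\infty(\tau_0,\tau_1,\tau_2)$. Discarding the triples that are not visible
changes the fraction by at most the proportion discarded, which has mean at
most $\epsilon_T$. So the empirical distribution function of the visible
triples in a single tree converges in probability to $G_\infty$ at every
point.
\end{rmk}

\section{Discussion}\label{sec:discuss}

The argument shows why hidden types leave a trace in edge lengths. A split
ends an edge but adds a lineage, so the speciation rates enter $U$ and $A$
with opposite signs. A random lineage has its type distributed according to an
eigenvector of $A$, while its edge then evolves according to $U$. By
\eqref{eq:key}, the difference $A-U=2D$ gives the weight of each type its own
initial rate of change, $\omega-2\lambda_j$. These rates are the eigenvalues
of the observable matrix $K^{-1}K_0$.

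Only derivatives of $H$ at the origin of order at most $2m-1$ were used. Such
derivatives are hard to estimate from data, and the formulas above are not
proposed as a practical estimator. The consistency of maximum likelihood and
the extension to models with extinction, both raised in \cite{DAR}, are not
addressed here.

\end{document}
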